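\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal estimates on path space]{Optimal Estimates on Path Space and\\ the Necessity of an Upper Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

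\begin{abstract}
This paper has two main results. First, we find the optimal spectral gap and log-Sobolev constant for the Ornstein-Uhlenbeck operator on the path space of a smooth metric measure space with $k\le \Ric+\nabla^2f\le K$. This is done for all $k\le K$ and every time horizon, and the constant is sharp in every dimension. More generally, we classify the twisted estimates of the kind used by Naber to characterize bounded Ricci curvature. Such an estimate holds on all these spaces if and only if an explicit scalar Riccati equation does not blow up.

Second, we show that the upper curvature bound cannot be removed, even for unweighted surfaces. The spectral gap over Hamilton's cigar tends to zero with the time horizon. There is also a complete surface with curvature at least $-1$ whose path space has no spectral gap, for any base point and any horizon. This answers a question of Fang and Wu in the negative.
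\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Our aim is to describe exactly how much control the Ricci curvature gives over the Ornstein-Uhlenbeck operator on path space. Let $(M^n,g,e^{-f}dv_g)$ be a complete, connected, smooth metric measure space, and write $\Ric_f=\Ric+\nabla^2f$. Naber \cite{Na} proved that the bound $|\Ric_f|\le\kappa$ is equivalent to each of several estimates on path space. Among them are spectral gap and log-Sobolev inequalities for a family of twisted Ornstein-Uhlenbeck operators. For the classical operator, acting on paths defined up to time $T$, his theorem gives a gap of at least $2(e^{\kappa T}+1)^{-1}$.

The existence of a gap is due to Fang \cite{Fa}, and the log-Sobolev inequality to Aida-Elworthy \cite{AE} and Hsu \cite{Hs}; see also \cite{CHL}. The dependence on $T$ was studied by Aida \cite{Ai}. Naber's characterization has since been localized \cite{WW} and derived from a Bochner formula for martingales \cite{HN}. Under a general bound $k\le\Ric_f\le K$, the best constants we know of are those of Fang-Wu \cite{FW} and Cheng-Thalmaier \cite{CT}.

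These works leave two problems. The first is to find the optimal constant. The second is to decide whether the upper bound $K$ is needed at all. On $M$ itself the heat kernel satisfies a log-Sobolev inequality under a lower bound alone, and Fang and Wu ask in \cite[Section 1]{FW} whether this persists on path space. Some unbounded Ricci curvatures are known to be allowed in the Poincar\'e inequality, by work of Chen-Wu \cite{CW}.

We solve both problems. For the first, we replace the estimates on the damped gradient used in \cite{Na,FW,CT} by an exact completion of squares. We then show that its equality case is realized, in the limit, by diffusions with a large drift.

An unweighted manifold of fixed dimension cannot produce such a drift, so the second problem needs a different mechanism. We find one on Hamilton's cigar. There each path determines a path in the hyperbolic plane, and parallel variations of the first act on the second by isometries. This gives many functions which are invariant under parallel variations and can still tell whether the path is near the tip.

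\section{The Main Results}\label{s:results}

We fix notation in Section \ref{ss:prelim}. The optimal estimates are stated in Section \ref{ss:optimal}, and the counterexamples in Section \ref{ss:lower}.

\subsection{Preliminaries}\label{ss:prelim}

Let $X_t$, $0\le t\le T$, be the diffusion generated by $\frac12(\Delta-\nabla f\cdot\nabla)$ and started at $x$. We write $\Gamma_x$ for its law, $\E$ for expectation, $\cF^t$ for the filtration, and $P_t:T_{X_t}M\to T_xM$ for stochastic parallel translation. The Ricci curvature will always be bounded below, so there is no explosion.

A cylinder function has the form $F=u(X_{t_1},\dots,X_{t_N})$, where $u$ is smooth and bounded with bounded gradient. Its parallel gradients and its energy are
\[
\nabla_tF=\sum_{t_j\ge t}P_{t_j}\nabla_ju\,,\qquad \cE(F)=\E\int_0^T|\nabla_tF|^2dt\,.
\]
The form $\cE$ is closable if $\Ric_f$ is bounded, and also if $f=0$ and $\Ric$ is bounded below \cite[Theorem 1.1]{CW}. We denote the domain of the closure by $\cD$. Its generator is the Ornstein-Uhlenbeck operator, whose spectral gap is
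\[
\lambda_1(x,T)=\inf\big\{\cE(F)/\Var(F): F\in\cD,\ \Var(F)>0\big\}\,.
\]
With this normalization Euclidean space has $\lambda_1=1$. For the martingale $F^t=\E[F|\cF^t]$ we put
\[
\Var^t(F)=\Var(F^t)\,,\qquad \Ent^t(F^2)=\E\big[(F^2)^t\ln (F^2)^t\big]-\E[F^2]\ln\E[F^2]\,.
\]
Both are continuous and nondecreasing in $t$. We omit the superscript when $t=T$.

\subsection{Optimal Estimates under Bounded Ricci Curvature}\label{ss:optimal}

The twisted estimates of \cite{Na} bound the increment of $\Var^t$ or $\Ent^t$ over a time interval by a weighted integral of $\E|\nabla_tF|^2$. Our first theorem says exactly which weights are allowed.

\begin{theorem}\label{t:twisted}
Let $k\le K$, $T>0$ and $n\ge1$. Let $\alpha,\omega:[0,T]\to[0,\infty)$ be bounded and piecewise continuous, with $\inf(\omega-\alpha)>0$. Then the following are equivalent:
\begin{enumerate}
\item[(O1)] The solution of
\begin{equation}\label{e:riccati}
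\dot p=\max_{c\in\{k/2,\,K/2\}}\frac{(\omega-cp)^2}{\omega-\alpha}-\omega\,,\qquad p(0)=0\,,
\end{equation}
exists on $[0,T)$.
\item[(O2)] On every space with $k\le\Ric_f\le K$, for all base points and cylinder functions,
\[
\int_0^T\alpha\,d\Ent^t(F^2)\le 2\int_0^T\omega\,\E|\nabla_tF|^2\,dt\,.
\]
\item[(O3)] On every space with $k\le\Ric_f\le K$, for all base points and cylinder functions,
\[
\int_0^T\alpha\,d\Var^t(F)\le \int_0^T\omega\,\E|\nabla_tF|^2\,dt\,.
\]
\item[(O4)] The estimate in (O3) holds on every $(\R^n,e^{-f}dx)$ with $k\le\nabla^2f\le K$.
\end{enumerate}
\end{theorem}

\begin{remark}
Weights with only $\omega\ge\alpha$ are covered by applying the theorem to $\omega+\epsilon$ for all $\epsilon>0$. For $K=-k=\kappa$ and $\alpha=1_{[t_0,t_1]}$, the estimates (R6) and (R7) of \cite{Na} are (O3) and (O2) for one particular $\omega$. By the converse in \cite{Na}, the full family above therefore still characterizes $|\Ric_f|\le\kappa$.
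\end{remark}

Constant weights correspond to the classical operator, and then \eqref{e:riccati} can be integrated. Set
\[
\Theta(p)=\max\big\{|1-kp/2|,\ |1-Kp/2|\big\}\,,\qquad \Theta_*=\min_{p\ge0}\Theta(p)\,.
\]
If $k=K\ge0$, we define $\Lambda(k,K,T)=1$. In all other cases we define $\Lambda=\Lambda(k,K,T)$ as the unique number in $(1-\Theta_*^2,1)$ such that
\begin{equation}\label{e:Lambda}
T=\int_0^\infty\frac{1-\Lambda}{\Theta(p)^2-(1-\Lambda)}\,dp\,.
\end{equation}

\begin{theorem}\label{t:OU}
If $k\le\Ric_f\le K$, then for every $x$, $T$ and $F\in\cD$ we have
\[
\Ent(F^2)\le \frac{2}{\Lambda(k,K,T)}\,\cE(F)\,,\qquad \lambda_1(x,T)\ge\Lambda(k,K,T)\,.
\]
Neither constant can be improved. Indeed, $\Lambda(k,K,T)$ is the infimum of $\lambda_1(x,T)$ over each of the following classes:
\begin{enumerate}
\item the spaces $(\R^n,e^{-f}dx)$ with $k\le\nabla^2f\le K$, for any fixed $n\ge1$;
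\item the complete unweighted manifolds, of all dimensions, with $k\le\Ric\le K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:explicit}
Write $\Lambda^{-1}=\cosh^2\theta$ with $\theta\ge0$.
\begin{enumerate}
\item If $k=-\kappa<0$ and $K\le\kappa$, then $2\theta\tanh\theta=\kappa T$. We have $\Lambda>2(e^{\kappa T}+1)^{-1}$ for all $T$, and the ratio of the two sides tends to $2$ as $T\to\infty$.
\item If $k=0<K$, then $4\sinh^2\theta+2\theta\tanh\theta=KT$. Hence $\Lambda^{-1}<1+KT/4$, and $\Lambda^{-1}\sim KT/4$ as $KT\to\infty$.
\item If $0<k\le K$, then $\Lambda\ge 4kK/(k+K)^2$, and this is the limit as $T\to\infty$.
\item If $\Ric_f=Kg$ with $K\ge0$, then $\lambda_1(x,T)=1$ for all $x$ and $T$.
\end{enumerate}
\end{corollary}

For comparison, when $|\Ric_f|\le\kappa$ the closed formulas of \cite{FW,CT} give Naber's constant. In case (2) their bounds on $\lambda_1^{-1}$ grow like $(KT)^2$. In case (3) they tend to $(1+K/k)^2$, while the true value is smaller by the factor $k/4K$.

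\subsection{Lower Ricci Curvature Does Not Give a Spectral Gap}\label{ss:lower}

Corollary \ref{c:explicit}(2) shows that no bound on the gap can depend on $k$ and $T$ alone. The examples behind it have either a large weight or a large dimension. One might therefore still hope to remove $K$ for Riemannian manifolds of a given dimension. The next theorem rules this out.

\begin{theorem}\label{t:cigar}
Let $f=0$, $n\ge2$ and $\epsilon>0$.
\begin{enumerate}
\item On Hamilton's cigar $\big(\C,\frac{|dz|^2}{1+|z|^2}\big)$, which has positive curvature, every $x$ satisfies $\lambda_1(x,T)\le T^{-1/2+\epsilon}$ for all large $T$.
\item If $KT$ is large, there is a closed $n$-manifold with $0\le\Ric\le K$ and a point $x$ such that $\lambda_1(x,T)\le(KT)^{-1/2+\epsilon}$.
\item There is a complete metric on $\R^n$ with sectional curvature at least $-1$ such that $\lambda_1(x,T)=0$ for all $x$ and all $T>0$. In particular, no log-Sobolev inequality holds on its path spaces.
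\end{enumerate}
\end{theorem}

\begin{remark}
It is suggested in \cite{FW} that, by \cite{Na}, a log-Sobolev inequality on path space forces an upper Ricci bound. The converse in \cite{Na} concerns the twisted operators, however, and it fails for the classical one. For example, take $f=y^4+3y^2$ on $\R$, so that $\Ric_f$ is unbounded. By Girsanov's theorem, $\Gamma_x$ has density proportional to
\[
\exp\Big(-\tfrac12f(X_T)-\int_0^TU(X_t)dt\Big)\,,\qquad U=\tfrac18f'^2-\tfrac14f''=2y^6+6y^4+\tfrac32y^2-\tfrac32\,,
\]
with respect to flat Wiener measure. Both $f$ and $U$ are convex and bounded below. Replacing the integral by Riemann sums, applying the Bakry-\'Emery criterion \cite{BE} and passing to the limit gives $\Ent(F^2)\le2\cE(F)$. Thus Theorem \ref{t:cigar}(3) does not follow from \cite{Na}.
\end{remark}

\begin{remark}
We do not determine the optimal rate for unweighted manifolds of fixed dimension. For $0\le\Ric\le K$ and $KT$ large, our results place the smallest gap between $4/(4+KT)$ and $(KT)^{-1/2+\epsilon}$.
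\end{remark}

Section \ref{s:tools} collects the stochastic analysis we need. Theorem \ref{t:twisted} is proved in Section \ref{s:riccati}, and Theorem \ref{t:OU} and its corollary in Section \ref{s:OU}. Sections \ref{s:cigar} and \ref{s:finish} prove Theorem \ref{t:cigar}, and they are independent of Sections \ref{s:riccati} and \ref{s:OU}.

\section{Preliminaries on Path Space}\label{s:tools}

Everything in this section is standard. We recall the Clark-Ocone formula, and then record some functions in $\cD$ which are not cylinder functions.

\subsection{The Damped Gradient}

Suppose $\Ric_f$ is bounded and put $A_t=\frac12P_t\Ric_fP_t^{-1}$. The damped gradient $\tilde\nabla F$ of Fang-Malliavin \cite{FM} is the pathwise solution of
\begin{equation}\label{e:damped}
\nabla_tF=\tilde\nabla_tF+\int_t^TA_s\tilde\nabla_sF\,ds\,.
\end{equation}
Let $W$ be the Brownian motion in $T_xM$ which drives $X$. The Clark-Ocone formula states that
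\begin{equation}\label{e:CO}
F^t=F^0+\int_0^t\big\langle\E[\tilde\nabla_sF|\cF^s],dW_s\big\rangle\,.
\end{equation}
See \cite{Fa,CHL}, and \cite[Section 2]{FW} or \cite[Chapter 4]{Wa} for the weighted case. Hence
\begin{equation}\label{e:dvar}
d\Var^t(F)=\E\big|\E[\tilde\nabla_tF|\cF^t]\big|^2dt\,,\qquad d\Ent^t(F^2)\le2\,\E|\tilde\nabla_tF|^2dt\,.
\end{equation}
The second estimate is the argument of \cite{CHL}. One applies \eqref{e:CO} to $H=F^2+\epsilon$ and It\^o's formula to $H^t\ln H^t$, uses
$|\E[F\tilde\nabla_tF|\cF^t]|^2\le H^t\,\E[|\tilde\nabla_tF|^2|\cF^t]$, and lets $\epsilon\to0$.

\subsection{Line Integrals and Minima}

Now let $f=0$ and let $\Ric$ be bounded below. The following is a form of the classical variation formula for Stratonovich integrals, compare \cite{Dr}.

\begin{lemma}\label{l:line}
Let $\beta$ be a smooth compactly supported $1$-form. Then $\int_0^t\beta\circ dX\in\cD$. Its gradient vanishes for $\tau>t$. For $\tau<t$, $e\in T_xM$ and $V_r=P_r^{-1}e$ we have
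\[
\Big\langle\nabla_\tau\int_0^t\beta\circ dX,\,e\Big\rangle=\beta(V_t)+\int_\tau^td\beta(V_r,\circ dX_r)\,.
\]
\end{lemma}

\begin{proof}
By a partition of unity we may assume $\beta=a\,db$ with $a,b\in C_c^\infty(M)$. Write $a_r=a(X_r)$ and $b_r=b(X_r)$. The trapezoidal sums $\sum\frac12(a_{r_j}+a_{r_{j+1}})(b_{r_{j+1}}-b_{r_j})$ are cylinder functions which converge in $L^2$ to the integral.

Put $a'_r=da(V_r)$ and $b'_r=db(V_r)$ for $r\ge\tau$, and let both vanish for $r<\tau$. The derivative of a trapezoidal sum is the trapezoidal sum for $\int a'\circ db+\int a\circ db'$. On $[\tau,t]$ all four processes are bounded It\^o processes with bounded coefficients. The derivatives therefore converge in $L^2$, boundedly in $\tau$, to
\[
a_\tau b'_\tau+\int_\tau^ta'\circ db+\int_\tau^ta\circ db'=a_tb'_t+\int_\tau^t(a'\circ db-b'\circ da)\,,
\]
which is the stated expression.
\end{proof}

\begin{lemma}\label{l:min}
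Let $G_t\in\cD$, $t\in[t_0,t_1]$, be uniformly bounded and almost surely continuous in $t$. Suppose that $H_\tau=\sup_{t\in\mathbb Q}|\nabla_\tau G_t|$ is square integrable. Then the minimum and the average of $G_t$ over $[t_0,t_1]$ belong to $\cD$, and their gradients are bounded by $H_\tau$.
\end{lemma}

\begin{proof}
For the minimum or average over finitely many rational times this is the chain rule. These approximations converge in $L^2$ and are bounded in $\cD$. By Mazur's lemma suitable convex combinations converge in $\cD$, and they obey the same bound.
\end{proof}

Finally, $\lambda_1(x,T)$ is nonincreasing in $T$ and is unchanged when $(g,T)$ is replaced by $(r^{-2}g,r^{-2}T)$. It does not increase when $M$ is replaced by a Riemannian product $M\times M'$.

\section{Bounded Ricci Curvature and the Riccati Equation}\label{s:riccati}

In this section we prove Theorem \ref{t:twisted}. The implication $(O3)\Rightarrow(O4)$ is trivial, and we take the other three in order.

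\subsection{Proof that $(O1)\Rightarrow(O2)\Rightarrow(O3)$}

We complete a square, as is usual in linear-quadratic control \cite{Wil}. The useful point here is that one scalar equation handles all the matrices $A_t$ at once.

\begin{lemma}\label{l:square}
Assume (O1). Let $A_t$ be a measurable family of symmetric matrices with $k/2\le A_t\le K/2$. Let $b\in L^2([0,T];\R^n)$ and $a_t=b_t+\int_t^TA_sb_s\,ds$. Then
\[
\int_0^T\alpha|b|^2dt\le\int_0^T\omega|a|^2dt\,.
\]
\end{lemma}

\begin{proof}
By density we may assume that $b$ vanishes near $T$. Then $e=b-a$ vanishes near $T$ and satisfies $\dot e=Ab$. We compute
\begin{align}\label{e:square}
\omega|a|^2-\alpha|b|^2+\frac{d}{dt}\big(p|e|^2\big)
&=(\omega-\alpha)|b|^2-2\langle b,(\omega-pA)e\rangle+(\omega+\dot p)|e|^2\notag\\
&=(\omega-\alpha)\Big|b-\frac{(\omega-pA)e}{\omega-\alpha}\Big|^2+(\omega+\dot p)|e|^2-\frac{|(\omega-pA)e|^2}{\omega-\alpha}\,.
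\end{align}
The operator norm of $\omega-pA$ is at most the larger of $|\omega-pk/2|$ and $|\omega-pK/2|$. By \eqref{e:riccati} the right hand side is therefore nonnegative. We integrate and use $p(0)=0$.
\end{proof}

By \eqref{e:damped} the lemma applies along every path, with $a=\nabla F$ and $b=\tilde\nabla F$. Together with \eqref{e:dvar} this gives (O2).

To obtain (O3), apply (O2) to $1+\epsilon F$. As $\epsilon\to0$, the nondecreasing functions $\epsilon^{-2}\Ent^t((1+\epsilon F)^2)$ converge pointwise to the continuous function $2\Var^t(F)$. Hence the integrals of $\alpha$ against them converge as well.

\subsection{Proof that $(O4)\Rightarrow(O1)$}\label{ss:necessity}

We first show that if (O1) fails, then Lemma \ref{l:square} fails for some scalar $A_t$. We then realize this scalar as the curvature seen by a diffusion.

\begin{lemma}\label{l:fail}
Suppose (O1) fails. Then there are a step function $a$ on $[0,T]$ and a smooth function $c:\R\to[k/2,K/2]$, constant on $(-\infty,0]$ and on $[T,\infty)$, such that the solution $b$ of $a_t=b_t+\int_t^Tc_sb_s\,ds$ satisfies
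\begin{equation}\label{e:fail}
\int_0^T\omega a^2dt<\int_0^T\alpha b^2dt\,.
\end{equation}
If $\alpha>0$ and $\omega$ are constant, then $c$ can be taken nondecreasing.
\end{lemma}

\begin{proof}
Since $\dot p\ge-\omega$, we have $p(t)\to+\infty$ as $t\uparrow T_*$ for some $T_*<T$. In particular $(k,K)\ne(0,0)$. Put $c_*=k/2$ if $k+K\le0$ and $c_*=K/2$ otherwise, so that $c_*\ne0$.

Fix $t_1<T_*$. On $[0,t_1]$ let $c_t$ be a measurable choice of maximizer in \eqref{e:riccati}, and solve the linear equation
\[
\dot e=cb\,,\qquad b=\frac{\omega-cp}{\omega-\alpha}\,e\,,\qquad e_0=1\,.
\]
Then $e_{t_1}>0$. On $[t_1,T]$ take $c=c_*$, let $e$ decrease linearly to $e_T=0$, and put $b=\dot e/c_*$. The function $a=b-e$ satisfies $a_t=b_t+\int_t^Tcb$.

The right hand side of \eqref{e:square} vanishes on $[0,t_1]$. Hence
\[
\int_0^T(\omega a^2-\alpha b^2)\,dt\le\big(C-p(t_1)\big)e_{t_1}^2\,,
\]
where $C$ is independent of $t_1$ because $T-t_1\ge T-T_*$. For $t_1$ close to $T_*$ we obtain \eqref{e:fail}.

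For constant weights $p$ is increasing. If $k+K\le0$, we may take $c\equiv k/2$. Otherwise the maximizer is $k/2$ until $p=4\omega/(k+K)$, and it is $K/2$ afterwards. In both cases $c$ is nondecreasing.

Finally, $b\in L^2$ depends continuously on $(a,c)\in L^2\times L^2$ as long as $c$ stays bounded. We may thus approximate $a$ and $c$ by functions of the required form.
\end{proof}

Take $a,b,c$ from the lemma and set $\sigma(t)=\int_0^t\exp\big(-\int_0^sc\big)ds$. Define a function $f_1$ on the interval $I=\sigma([-1,T+1])$, up to a constant, by
\[
f_1'(\sigma(t))=-2\dot\sigma(t)<0\,,\qquad\text{so that}\qquad f_1''(\sigma(t))=2c_t\,.
\]
Extend $f_1$ to $\R$ with $f_1''$ constant on each side of $I$. For large $v$ put $f_v(y)=v^2f_1(y/v)$. Then $k\le f_v''\le K$.

Let $X$ be the diffusion on $(\R,e^{-f_v}dy)$ started at $0$. The process $Y_t=X_t-v\sigma(t)$ solves
\begin{equation}\label{e:Y}
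dY=dW-\frac v2\big(f_1'(\sigma+Y/v)-f_1'(\sigma)\big)dt\,.
\end{equation}
By Gronwall's inequality $\sup|Y|\le C\sup|W|$, uniformly in $v$. As $v\to\infty$, the process $Y$ converges uniformly, almost surely, to the solution of
\begin{equation}\label{e:Z}
dZ=dW-c_tZ\,dt\,,\qquad Z_0=0\,.
\end{equation}

Consider $F=\int_0^Ta\,dY$. It is an affine function of finitely many values $X_{t_j}$, so by truncation we may use it in (O3) and in \eqref{e:dvar}. We have $\nabla_tF=a_t$.

The coefficient $A_t=\frac12f_1''(\sigma(t)+Y_t/v)$ is bounded and converges to $c_t$. By \eqref{e:damped}, $\tilde\nabla_tF$ converges boundedly to $b_t$. Therefore
\[
\int_0^T\alpha\,d\Var^t(F)\to\int_0^T\alpha b^2dt>\int_0^T\omega a^2dt=\int_0^T\omega\,\E|\nabla_tF|^2dt\,,
\]
and the estimate in (O3) fails for large $v$. On $\R^n$ we use the same $F$ with the weight $f_v(y_1)+\frac k2(y_2^2+\dots+y_n^2)$. This contradicts (O4) and completes the proof of Theorem \ref{t:twisted}. \qed

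\section{The Classical Ornstein-Uhlenbeck Operator}\label{s:OU}

We now prove Theorem \ref{t:OU} and Corollary \ref{c:explicit}. Only the unweighted examples require a new construction.

\subsection{The Constant}

Take $\omega=1$ and $\alpha=\lambda\in(0,1)$. Then \eqref{e:riccati} becomes $\dot p=\Theta(p)^2/(1-\lambda)-1$.

If $k=K\ge0$, the solution is global for every $\lambda<1$. Theorem \ref{t:twisted} then gives both estimates with $\Lambda=1$. On the other hand, testing with $u(X_t)$ for $u\in C_c^\infty(M)$ and letting $t\to0$ shows that $\lambda_1\le1$ on every space. This settles the case $k=K\ge0$.

In the other cases $\Theta_*=1$ if $k\le0$, and $\Theta_*=(K-k)/(K+k)$ if $k>0$. When $\lambda\le1-\Theta_*^2$, the right hand side of the equation has a positive zero and $p$ is global. When $\lambda>1-\Theta_*^2$, the solution blows up at time
\[
\int_0^\infty\frac{1-\lambda}{\Theta(p)^2-(1-\lambda)}\,dp\,.
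\]
This time is continuous and strictly decreasing in $\lambda$, and it tends to $0$ as $\lambda\uparrow1$. Since $\Theta$ is Lipschitz, it tends to $\infty$ as $\lambda\downarrow1-\Theta_*^2$. So $\Lambda$ is well defined, and (O1) holds exactly when $\lambda\le\Lambda$.

Theorem \ref{t:twisted} now gives the two estimates of Theorem \ref{t:OU} and statement (1). A log-Sobolev inequality with constant $2/\lambda$ implies a gap of at least $\lambda$, so both constants are optimal.

\subsection{Unweighted Examples}

We replace the weight by a fiber of large dimension, a familiar device for the Bakry-\'Emery tensor \cite{Lo}. Monotonicity of $c$ is what allows us to keep both curvature bounds exactly.

Fix $\lambda\in(\Lambda,1)$. Apply Lemma \ref{l:fail} with $\omega=1$, $\alpha=\lambda$ and $c$ nondecreasing, and keep the notation of Section \ref{ss:necessity}. The random variable $\int a\,dZ=\int b\,dW$ is a linear function of finitely many values $Z_{t_1},\dots,Z_{t_N}$. Cutting it off and using \eqref{e:fail}, we find $G\in C_c^\infty(\R^N)$ such that
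\begin{equation}\label{e:G}
\E\int_0^T\Big(\sum_{t_j\ge t}\partial_jG\Big)^2dt<\lambda\Var(G)\,,
\end{equation}
where $G$ is evaluated at $(Z_{t_1},\dots,Z_{t_N})$.

For an integer $q\ge2$, solve
\[
\phi''=-f_v''\phi/q\,,\qquad \phi(0)=1\,,\qquad \phi'(0)=-f_v'(0)/q
\]
on the interval $vI$. The function $\eta=q\phi'/\phi$ satisfies $\eta'=-f_v''-\eta^2/q$. Hence it converges uniformly to $-f_v'>0$ as $q\to\infty$. Choose $q=q(v)$ so large that on $vI$
\begin{equation}\label{e:eta}
\phi>0\,,\qquad \eta>0\,,\qquad |\eta+f_v'|\le1/v\,,\qquad \eta^2/q\le1/v\,.
\end{equation}
On $vI$ the function $\phi$ is increasing and $f_v''$ is nondecreasing. So $f_v''=\varkappa(\phi)$ for a smooth nondecreasing $\varkappa:\R\to[k,K]$ which is constant on each side of $\phi(vI)$.

Continue $\phi$ as a solution of $\phi''=-\varkappa(\phi)\phi/q$ to the maximal interval on which it is positive. The quantity
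\[
E=\phi'^2+\frac1q\Big(\varkappa(\phi)\phi^2-\int_0^\phi r^2\varkappa'(r)dr\Big)
\]
is constant. Let $g_E$ be the metric of the simply connected $q$-dimensional space form of curvature $E$, and consider $g=ds^2+\phi(s)^2g_E$.

If $\phi$ vanishes at a finite endpoint, then $\phi'^2=E>0$ there and $g$ has constant curvature nearby. The metric then closes up smoothly on adding a point. In all cases we obtain a complete manifold. Its Ricci eigenvalues are $-q\phi''/\phi=\varkappa(\phi)$ and
\[
-\frac{\phi''}{\phi}+(q-1)\frac{E-\phi'^2}{\phi^2}=\varkappa(\phi)-\frac{q-1}{q\phi^2}\int_0^\phi r^2\varkappa'(r)dr\,.
\]
Both lie in $[k,K]$, since $0\le\phi^{-2}\int_0^\phi r^2\varkappa'\le\varkappa(\phi)-k$.

Start Brownian motion at a point with $s=0$, and put $Y_t=s(X_t)-v\sigma(t)$. While $s(X_t)\in vI$, this coordinate has drift $\eta/2$. By \eqref{e:eta}, $Y$ then solves \eqref{e:Y} up to a drift of size at most $1/v$. As $v\to\infty$, the probability of leaving $vI$ tends to zero and $Y$ converges in law to $Z$.

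On this region $|\nabla\partial_s|^2=\eta^2/q$, and the connection Laplacian of $\partial_s$ is $-(\eta^2/q)\partial_s$. It\^o's formula and \eqref{e:eta} show that $P_t\partial_s-\partial_s\to0$ in probability. For $F=G(Y_{t_1},\dots,Y_{t_N})$ we have $\nabla_tF=\sum_{t_j\ge t}\partial_jG\,P_{t_j}\partial_s$. So $\cE(F)$ and $\lambda\Var(F)$ converge to the two sides of \eqref{e:G}. Hence $\lambda_1<\lambda$ for large $v$, which proves Theorem \ref{t:OU}. \qed

\subsection{Proof of Corollary \ref{c:explicit}}

We have $1-\Lambda=\tanh^2\theta$ and
\[
\int_1^\infty\frac{\tanh^2\theta}{y^2-\tanh^2\theta}\,dy=\theta\tanh\theta\,.
\]
In case (1), $\Theta=1+\kappa p/2$. In case (2), $\Theta=\max\{1,Kp/2-1\}$. Substituting in \eqref{e:Lambda} gives the two equations for $\theta$, and the asymptotics follow.

The strict inequality in (1) says that $\ln\cosh2\theta<2\theta\tanh\theta$. It follows by differentiation, because
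\[
\tanh2\theta-\tanh\theta=\frac{\tanh\theta}{\cosh2\theta}<\frac{\theta}{\cosh^2\theta}\,.
\]
For (3), note that $1-\Theta_*^2=4kK/(k+K)^2$. Statement (4) was proved above. \qed

\section{Parallel Variations on the Cigar}\label{s:cigar}

In this section we build the basic test function for Theorem \ref{t:cigar}. It depends only on a short window of the path, and its parallel gradient vanishes at all times outside the window. Nevertheless it detects whether the path is near the tip.

\subsection{The Associated Hyperbolic Path}

In the coordinates $z=e^{i\theta}\sinh s$, Hamilton's cigar $\Sigma$ \cite{Ha} has metric $ds^2+\tanh^2s\,d\theta^2$ and curvature $2\cosh^{-2}s$. Let $o$ be the tip and $B_r=\{s<r\}$. For $r\ge1$ we have $r\le\vol(B_r)\le2\pi r$.

Identify each tangent plane isometrically with $\C$ by $V\mapsto dz(V)/\cosh s$. The Levi-Civita connection is then
\[
\nabla_VY=V(Y)-i\nu(V)Y\,,\qquad \nu=\tanh^2s\,d\theta\,.
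\]
The vector field $\xi=\nabla\ln\cosh s=e^{i\theta}\tanh s$ satisfies
\begin{equation}\label{e:soliton}
\nabla_V\xi=(1-|\xi|^2)V\,,\qquad d\nu=2(1-|\xi|^2)\,dv_g\,.
\end{equation}
The first identity is the soliton equation.

Fix a time $t_0$. For Brownian motion on $\Sigma$ and $t\ge t_0$, put
\[
\vartheta_t=\int_{t_0}^t\nu\circ dX\,,\qquad u_t=e^{-i\vartheta_t}\xi(X_t)\,.
\]
Parallel fields along $X$ have the form $e^{i\vartheta_t}h$ with $h\in\C$, so $u_t$ is $\xi$ written in a parallel frame. The process $W_t=\int_{t_0}^te^{-i\vartheta}\circ dX$ is a planar Brownian motion. By \eqref{e:soliton},
\begin{equation}\label{e:du}
du=(1-|u|^2)\circ dW=(1-|u|^2)(dW-u\,dt)\,.
\end{equation}

We regard $u_t$ as a path in the unit disc with the hyperbolic metric $|du|/(1-|u|^2)$, and write $\delta$ for its distance. Then $\delta(0,u_t)=s(X_t)$. The function
\[
Q(a,u)=\cosh^{-2}\delta(a,u)=\frac{(1-|a|^2)(1-|u|^2)}{|1-\bar au|^2}
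\]
is smooth and invariant under isometries. Its hyperbolic gradient in $u$ has length at most $2$. We will study $Q_t=Q(u_{t_0},u_t)$.

We need this construction on any complete surface $M$, with curvature bounded below, which contains an isometric copy of $B_L$. Choose $\eta\in C_c^\infty(B_L)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{L/2}$. Define $\vartheta_t$ using the form $\eta\nu$, and put
\[
Q_t=\eta(X_{t_0})\,\eta(X_t)\,Q\big(\xi(X_{t_0}),e^{-i\vartheta_t}\xi(X_t)\big)\,.
\]
By Lemma \ref{l:line} and the chain rule, $Q_t\in\cD$. By Doob's inequality the family $Q_t$ satisfies the hypotheses of Lemma \ref{l:min}. The two definitions of $Q_t$ agree as long as the path stays in $B_{L/2}$ after time $t_0$.

The next lemma is the reason for using the cigar. The appearance of the isometry group of the disc is reminiscent of Witten's description of the cigar as a coset model \cite{Wit}.

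\begin{lemma}\label{l:mobius}
On the event that $X([t_0,t])\subset B_{L/2}$, we have $\nabla_\tau Q_t=0$ for $\tau\notin[t_0,t]$. On the same event,
\[
|\nabla_\tau Q_t|\le4e^{2\delta(u_\tau,u_t)}\qquad\text{for }\tau\in(t_0,t)\,.
\]
\end{lemma}

\begin{proof}
The claim for $\tau>t$ is clear, so let $\tau<t$. Fix a unit vector $e\in T_xM$, put $V_r=P_r^{-1}e$, and write $D=\langle\nabla_\tau\,\cdot\,,e\rangle$. Let $\tau'=\max\{\tau,t_0\}$. On $[\tau',t]$ we have $V_r=e^{i\vartheta_r}h$ with $|h|=1$. By \eqref{e:soliton} and \eqref{e:du},
\[
d\nu(V,\circ dX)=2(1-|u|^2)\im(\bar h\circ dW)=2\im(\bar h\circ du)\,.
\]
The curvature integral in Lemma \ref{l:line} can therefore be evaluated, and we get
\[
D\vartheta_t=\nu(V_t)-1_{\tau<t_0}\,\nu(V_{t_0})+2\im\big(\bar h(u_t-u_{\tau'})\big)\,.
\]
Also $D\xi(X_t)=(1-|\xi|^2)V_t+i\nu(V_t)\xi$. Combining the two formulas gives
\begin{equation}\label{e:killing}
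Du_t=h-\bar hu_t^2+iyu_t\,,\qquad y=2\im(\bar hu_{\tau'})+1_{\tau<t_0}\,\nu(V_{t_0})\,.
\end{equation}
The real number $y$ does not depend on $t$, and $u\mapsto h-\bar hu^2+iyu$ is a Killing field of the hyperbolic disc.

If $\tau<t_0$, then \eqref{e:killing} also holds at time $t_0$. Both arguments of $Q$ then move along the same Killing field, so $DQ_t=0$.

If $\tau>t_0$, then $Du_{t_0}=0$, and \eqref{e:killing} reads
\[
Du_t=h(1-\bar u_\tau u_t)-\bar hu_t(u_t-u_\tau)\,.
\]
Since $|u_t-u_\tau|\le|1-\bar u_\tau u_t|$, the hyperbolic length of $Du_t$ is at most
\[
\frac{2|1-\bar u_\tau u_t|}{1-|u_t|^2}=2\cosh\delta(u_\tau,u_t)\,\frac{\cosh s(X_t)}{\cosh s(X_\tau)}\le2e^{2\delta(u_\tau,u_t)}\,.\qedhere
\]
\end{proof}

\subsection{Detecting the Tip}\label{ss:detect}

From now on $\epsilon\in(0,1/20)$ is fixed and $L$ is large in terms of $\epsilon$. The letters $c,C$ denote positive constants depending only on $\epsilon$. Set
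\[
S=L^{1-\epsilon}\,,\qquad R=\epsilon\ln L\,,\qquad m=40\ln L\,,\qquad N=m^2\,.
\]
For the window $[t_0,t_0+N]$, let $J=\int_{t_0}^{t_0+N}Q_t\,dt$ and let $Q_*$ be the minimum of $Q_t$. Choose a smooth function $\zeta:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. We define
\[
\psi=\zeta(J/m)\,\zeta(Q_*\cosh^2R)\,,\qquad \mathcal A=\big\{X_{t_0}\in B_S,\ J\ge m,\ Q_*\ge\cosh^{-2}R\big\}\,.
\]
Thus $\psi$ asks that the hyperbolic path stay within distance $R$ of its starting point, and that it return close to this point often.

On $\mathcal A$ the path stays in $B_{S+R}\subset B_{L/2}$ throughout the window. Indeed, until it first leaves $B_{L/2}$ we have $|s(X_t)-s(X_{t_0})|\le\delta(u_{t_0},u_t)\le R$. Also $\delta(u_\tau,u_t)\le2R$ for any two times in the window.

Lemmas \ref{l:min} and \ref{l:mobius} show that $\psi\in\cD$. On the event $\{X_{t_0}\in B_S\}$ they give
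\begin{equation}\label{e:gradpsi}
\psi\le1_{\mathcal A}\,,\qquad |\nabla_\tau\psi|\le Ce^{6R}\,1_{\mathcal A}\,1_{[t_0,t_0+N]}(\tau)\,.
\end{equation}
Here we used $N/m+\cosh^2R\le2e^{2R}$.

\begin{lemma}\label{l:detect}
Let $t_0=0$ and let the path start at $y$.
\begin{enumerate}
\item If $y\in B_1$, then $\Gamma_y(\psi=1)\ge c$.
\item If $y\in B_S\setminus B_{2R}$, then $\Gamma_y(\mathcal A)\le L^{-19}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both events confine the path to $B_{L/2}$, so we may work on $\Sigma$. Write $s_t=s(X_t)$ and $J^0_t=\int_0^t\cosh^{-2}s_r\,dr$.

We first prove (1). By \eqref{e:soliton} and It\^o's formula, $\ell_t=\ln\cosh s_t$ satisfies
\[
\ell_t=\ell_0+\mathcal M_t+J^0_t\,,
\]
where $\mathcal M$ is a martingale with quadratic variation $t-J^0_t$. Write $\mathcal M_t=w(t-J^0_t)$ for a standard Brownian motion $w$. Consider the event that
\[
w(t)\le-20m\ \text{ for }t\in[N/2,N]\,,\qquad w(t)-w(t')\le R/2\ \text{ for }0\le t'\le t\le N\,.
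\]
Since $N=m^2$ and $R/m=\epsilon/40$, Brownian scaling shows that its probability does not depend on $L$. The probability is positive, because the rescaled event contains a uniform neighborhood of the path $t\mapsto-50t$. We claim that $\psi=1$ on this event.

If $J^0_N\le N/2$, then $\mathcal M_N\le-20m$, and $\ell_N\ge0$ gives $J^0_N\ge19m$. If $J^0_N>N/2$, the same bound is immediate. Since $\delta(u_0,u_t)\le s_t+1$, we have $Q_t\ge e^{-2}\cosh^{-2}s_t$. Hence $J\ge19e^{-2}m\ge2m$.

Next, on any time interval where $\ell_t\ge\ln N$ we have $\cosh^{-2}s_t\le N^{-2}$, so $J^0$ increases by at most $1$ there. Looking back to the last time at which $\ell=\ln N$, we get $\ell_t\le\ln N+R/2+1$ for all $t\le N$. Thus
\[
\delta(u_0,u_t)\le\ln N+R/2+3\le R-1\,,
\]
and so $Q_*\cosh^2R\ge2$. This proves (1).

For (2), put $a=u_0$ and
\[
\Phi(u)=\frac{1-|a|^2}{|1-\bar au|}\,,\qquad\text{so that}\qquad \Phi(u_t)=\frac{\cosh s_t}{\cosh s_0\,\cosh\delta(u_0,u_t)}\,.
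\]
By \eqref{e:du} the generator of $u$ is $\mathcal G=\frac12(1-|u|^2)^2\Delta-(1-|u|^2)\,u\cdot\nabla$, in Euclidean notation. Since $\ln\Phi$ is harmonic,
\[
\frac{\mathcal G\Phi}{\Phi}=\frac{(1-|u|^2)^2|a|^2}{2|1-\bar au|^2}-(1-|u|^2)\operatorname{Re}\frac{\bar au}{1-\bar au}=\frac12\big(1-|u|^2-Q(a,u)\big)\,.
\]
Therefore $\Phi(u_t)\exp\big(\frac12\int_0^tQ_r\,dr-\frac12J^0_t\big)$ is a positive local martingale which starts at $1$.

On $\mathcal A$ we have $\Phi(u_N)\ge e^{-2R}$. We also have $s_t\ge R$ throughout the window, so that $J^0_N\le4Ne^{-2R}\le2$. Markov's inequality gives
\[
\Gamma_y(\mathcal A)\le e^{2R+1-m/2}\le L^{-19}\,.\qedhere
\]
\end{proof}

\section{Finishing the Proof of Theorem \ref{t:cigar}}\label{s:finish}

We now add up many copies of $\psi$. The sum behaves like the local time at the tip, but only the windows near the tip contribute much to its energy. Section \ref{ss:sum} turns this into a local estimate, and Section \ref{ss:examples} applies it to the three examples.

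\subsection{The Local Estimate}\label{ss:sum}

\begin{proposition}\label{p:local}
For every $\epsilon\in(0,1/20)$ there is $L_0$ such that the following holds for $L\ge L_0$. Let $M$ be a complete surface with $\Ric\ge-L^{-2}$ which contains an isometric copy of $B_L\subset\Sigma$. If $d(x,o)\le L\ln^2L$, then $\lambda_1(x,L^2)\le L^{-1+14\epsilon}$.
\end{proposition}

We use two standard estimates for the heat kernel $\rho_t$ of such a surface \cite{LY,SC}. With universal constants, they are the Harnack inequality
\begin{equation}\label{e:harnack}
\rho_t(x,y)\le C\rho_{t'}(x,y')\exp\Big(\frac{Cd(y,y')^2}{t'-t}\Big)\,,\qquad L^2/2\le t<t'\le2L^2\,,
\end{equation}
and the Gaussian lower bound
\begin{equation}\label{e:gauss}
\rho_t(y,y')\ge\frac{c}{\vol\,B(y,\sqrt t)}\exp\Big(-\frac{Cd(y,y')^2}{t}\Big)\,,\qquad 0<t\le L^2\,.
\end{equation}
First we find a time interval on which the heat kernel is nearly constant near the tip.

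\begin{lemma}\label{l:flat}
There are $t_*\in[L^2/2,L^2-S^2]$ and $\mu\in(0,C/L]$ such that
\[
c\mu\le\rho_t(x,y)\le C\mu\qquad\text{for all }y\in B_S\text{ and }t\in[t_*,t_*+S^2]\,.
\]
\end{lemma}

\begin{proof}
Let $t\in[L^2/2,L^2]$. Integrate \eqref{e:harnack} over $y'\in B_L$, with $y=o$ and $t'=2L^2$, and apply \eqref{e:gauss} with $y=o$. This gives
\[
cL^{-1}e^{-C\ln^4L}\le\rho_t(x,o)\le CL^{-1}\,.
\]
The interval $[L^2/2,L^2]$ contains $\lfloor L^{2\epsilon}/6\rfloor$ consecutive intervals of length $3S^2$. For large $L$, the function $\rho_t(x,o)$ cannot double across all of them. So for one of them, say $[t_*-S^2,t_*+2S^2]$, we have
\[
\rho_{t_*+2S^2}(x,o)\le2\rho_{t_*-S^2}(x,o)\,.
\]
Take $\mu=\rho_{t_*-S^2}(x,o)$ and apply \eqref{e:harnack} twice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $n_*=\lfloor S^2/N\rfloor$ and $t_j=t_*+jN$ for $0\le j<n_*$. Let $\psi_j$ and $\mathcal A_j$ be the function and the event of Section \ref{ss:detect} for the window $[t_j,t_j+N]$. Choose $\chi\in C_c^\infty(B_S)$ with $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\chi=1$ on $B_{S/2}$. Our test function is
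\[
F=\sum_{0\le j<n_*}\chi(X_{t_j})\,\psi_j\in\cD\,.
\]
By the Markov property, Lemma \ref{l:detect}(2) and Lemma \ref{l:flat},
\begin{equation}\label{e:Aj}
\Gamma_x(\mathcal A_j)\le C\mu R\,,\qquad \Gamma_x\big(\mathcal A_j\cap\{X_{t_j}\notin B_{S/2}\}\big)\le C\mu SL^{-19}\,.
\end{equation}

We begin with the energy. We have
\[
\nabla_\tau F=\sum_j\chi(X_{t_j})\nabla_\tau\psi_j+\sum_{t_j\ge\tau}\psi_j\,P_{t_j}\nabla\chi(X_{t_j})\,.
\]
By \eqref{e:gradpsi}, for almost every $\tau$ at most one term of the first sum is nonzero. To the second sum we apply the Cauchy-Schwarz inequality. Using \eqref{e:Aj} we obtain
\begin{equation}\label{e:energy}
\cE(F)\le Ce^{12R}Nn_*\,\mu R+CL^2n_*^2\,\mu SL^{-19}\le C\mu RS^2L^{12\epsilon}\,.
\end{equation}

We turn to the variance. If $y\in B_S$ and $t\in[S^2/4,S^2]$, then integrating \eqref{e:gauss} over $B_1$ gives $\Gamma_y(X_t\in B_1)\ge c/S$. At least half of the times $t_j-t_*$ lie in this range. By Lemma \ref{l:detect}(1) it follows that
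\[
\E[F|\cF^{t_*}]\ge\frac{cn_*}{S}\ge\frac{cS}{N}\qquad\text{on the event }\{X_{t_*}\in B_S\}\,.
\]
This event has probability at least $c\mu S$. Hence $\E[F^2]\ge c\mu S^3/N^2$.

On the other hand, \eqref{e:Aj} gives $\E F\le C\mu RS^2/N$. Therefore
\[
\frac{(\E F)^2}{\E[F^2]}\le C\mu R^2S\le CR^2L^{-\epsilon}\le\frac12\,,
\]
and so $\Var(F)\ge c\mu S^3/N^2$. Combining this with \eqref{e:energy}, we conclude that
\[
\lambda_1(x,L^2)\le CRN^2L^{12\epsilon}S^{-1}\le L^{-1+14\epsilon}\,.\qedhere
\]
\end{proof}

\subsection{The Examples}\label{ss:examples}

\begin{proof}[Proof of Theorem \ref{t:cigar}]
Taking products with a flat torus or with $\R^{n-2}$, we may assume $n=2$. Statement (1) follows from Proposition \ref{p:local} with $M=\Sigma$ and $L=\sqrt T$.

For (2), fix a smooth nonincreasing function $\chi_0$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define
\[
\phi_L(s)=\int_0^s\frac{\chi_0(r-L)}{\cosh^2r}\,dr\,.
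\]
This function is concave and equals $\tanh s$ on $[0,L]$. On $[L+1,\infty)$ it equals a constant $l_L$, which lies in $[1/2,1]$ for $L\ge1$.

Double the disc $\{s\le L+2\}$ with the metric $ds^2+\phi_L^2d\theta^2$. For large $L$ this gives a smooth sphere with curvature in $[0,2]$ which contains $B_L$. Apply Proposition \ref{p:local} with $x=o$ and $2L^2=KT$, and then multiply the metric by $2/K$.

For (3), we attach to the plane a sequence of thin fingers, each ending in a small cigar. Fix a smooth function $h$ with $h(s)=0$ for $s\le2$ and $h(s)=s-3$ for $s\ge4$. Fix also a smooth positive function $\Psi$ with $\Psi(t)=e^t$ for $t\le0$ and $\Psi(t)=1+t$ for $t\ge1$. For $0<r\le e^{-1}$ put $s_r=3-\ln(r\,l_{1/r})\ge4$ and
\[
\varphi_r(s)=\begin{cases} r\,\phi_{1/r}(s/r)\,e^{h(s)}\,,&0\le s\le4\,,\\ \Psi(s-s_r)\,,&s\ge4\,.\end{cases}
\]
This function is smooth. It is concave on $[0,2]$, and on $[2,4]$ it is a constant multiple of $e^h$. The metric $ds^2+\varphi_r^2d\theta^2$ therefore has curvature at least $-C_0$, for some $C_0\ge1$ independent of $r$.

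On $\{s<1\}$ this metric is the ball $B_{1/r}\subset\Sigma$ scaled by $r$. On $\{s\ge s_r+1\}$ it is the exterior of a Euclidean disc of radius $2$. For each $j\ge1$, replace the disc of radius $2$ about $(5j,0)\in\R^2$ by the disc $\{s\le s_{r_j}+1\}$, where $r_j=e^{-j}$. We obtain a complete smooth metric $g$ on $\R^2$ with curvature at least $-C_0$. For every $x$, the tips $o_j$ satisfy $d(x,o_j)\le C_xj$.

Given $x$ and $T$, let $T'=\min\{T,1/C_0\}$ and $L=\sqrt{T'}/r_j$. The metric $r_j^{-2}g$ has $\Ric\ge-L^{-2}$ and contains $B_L$. In this metric $d(x,o_j)\le C_xj/r_j$, which is at most $L\ln^2L$ for large $j$. By scaling and Proposition \ref{p:local} with $\epsilon=1/28$,
\[
\lambda_1(x,T)\le\lambda_1(x,T')\le L^{-1/2}
\]
for all large $j$. Hence $\lambda_1(x,T)=0$. The metric $C_0g$ has curvature at least $-1$ and the same property.
\end{proof}

\begin{thebibliography}{CHL}

\bibitem[Ai]{Ai} S. Aida, \emph{Gradient estimates of harmonic functions and the asymptotics of spectral gaps on path spaces}, Interdiscip. Inform. Sci. 2 (1996), 75--84.

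\bibitem[AE]{AE} S. Aida and K. D. Elworthy, \emph{Differential calculus on path and loop spaces I. Logarithmic Sobolev inequalities on path spaces}, C. R. Acad. Sci. Paris 321 (1995), 97--102.

\bibitem[BE]{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[CHL]{CHL} M. Capitaine, E. P. Hsu and M. Ledoux, \emph{Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces}, Electron. Commun. Probab. 2 (1997), 71--81.

\bibitem[CW]{CW} X. Chen and B. Wu, \emph{Functional inequality on path space over a non-compact Riemannian manifold}, J. Funct. Anal. 266 (2014); arXiv:1307.4482.

\bibitem[CT]{CT} L.-J. Cheng and A. Thalmaier, \emph{Spectral gap on Riemannian path space over static and evolving manifolds}, J. Funct. Anal. 274 (2018); arXiv:1611.02165.

\bibitem[Dr]{Dr} B. K. Driver, \emph{A Cameron-Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold}, J. Funct. Anal. 110 (1992), 272--376.

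\bibitem[Fa]{Fa} S. Fang, \emph{In\'egalit\'e du type de Poincar\'e sur l'espace des chemins riemanniens}, C. R. Acad. Sci. Paris 318 (1994), 257--260.

\bibitem[FM]{FM} S. Fang and P. Malliavin, \emph{Stochastic analysis on the path space of a Riemannian manifold}, J. Funct. Anal. 118 (1993), 249--274.

\bibitem[FW]{FW} S. Fang and B. Wu, \emph{Remarks on spectral gaps on the Riemannian path space}, Electron. Commun. Probab. 22 (2017), 1--13; arXiv:1508.07657.

\bibitem[Ha]{Ha} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem[HN]{HN} R. Haslhofer and A. Naber, \emph{Ricci curvature and Bochner formulas for martingales}, Comm. Pure Appl. Math. 71 (2018); arXiv:1608.04371.

\bibitem[Hs]{Hs} E. P. Hsu, \emph{Logarithmic Sobolev inequalities on path spaces over Riemannian manifolds}, Comm. Math. Phys. 189 (1997), 9--16.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

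\bibitem[Lo]{Lo} J. Lott, \emph{Some geometric properties of the Bakry-\'Emery-Ricci tensor}, Comment. Math. Helv. 78 (2003), 865--883.

\bibitem[Na]{Na} A. Naber, \emph{Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces}, arXiv:1306.6512.

\bibitem[SC]{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem[Wa]{Wa} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.

\bibitem[WW]{WW} F.-Y. Wang and B. Wu, \emph{Pointwise characterizations of curvature and second fundamental form on Riemannian manifolds}, arXiv:1605.02447.

\bibitem[Wil]{Wil} J. C. Willems, \emph{Least squares stationary optimal control and the algebraic Riccati equation}, IEEE Trans. Automat. Control 16 (1971), 621--634.

\bibitem[Wit]{Wit} E. Witten, \emph{String theory and black holes}, Phys. Rev. D 44 (1991), 314--324.

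\end{thebibliography}

\end{document}
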